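# Cohen–Macaulay multi-Rees algebras and Bhattacharya coefficients in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayanthan and Verma characterized the Cohen–Macaulay property of the Rees algebra of two $\mathfrak m$-primary ideals in dimension two by their Bhattacharya coefficients, and left higher dimensions open. We give a characterization for any number of ideals in every dimension $d\ge2$. The sum of the coefficients of degree $d-1$ has an explicit upper bound, which is attained exactly when the multi-Rees algebra is Cohen–Macaulay. For integrally closed ideals in dimension three, the criterion involves only the Bhattacharya function. The proof applies to Rees algebras of modules, and answers questions of Balakrishnan–Jayanthan and Hayasaka–Hyry.

## 1. Introduction

Throughout, $(A,\mathfrak m)$ is a Cohen–Macaulay local ring of dimension $d\ge2$ with infinite residue field $\kappa$, and $\lambda$ denotes length. Fix $s\ge1$ and put
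$$S=A[t_1,\dots,t_s],\qquad D=d+s-1 .$$
We grade $S$ and its graded subalgebras by total degree.

Let $I_1,\dots,I_s$ be $\mathfrak m$-primary ideals, and write $\mathbf I^{\mathbf n}=I_1^{n_1}\cdots I_s^{n_s}$. An *admissible filtration* is a decreasing multiplicative family of ideals $\mathcal F(\mathbf n)\supseteq \mathbf I^{\mathbf n}$, $\mathbf n\in\mathbb N^s$, whose Rees algebra
$$R=\bigoplus_{\mathbf n}\mathcal F(\mathbf n)\,\mathbf t^{\mathbf n}\subseteq S$$
is a finite module over $A[I_1t_1,\dots,I_st_s]$. The main case is $\mathcal F(\mathbf n)=\mathbf I^{\mathbf n}$. If $A$ is analytically unramified, $\mathcal F(\mathbf n)=\overline{\mathbf I^{\mathbf n}}$ is another example.

When all $n_i$ are large, the Bhattacharya function $H(\mathbf n)=\lambda(A/\mathcal F(\mathbf n))$ equals a polynomial [R]
$$P(\mathbf n)=\sum_{|\alpha|\le d}e_\alpha\binom{\mathbf n}{\alpha},\qquad \binom{\mathbf n}{\alpha}=\prod_i\binom{n_i}{\alpha_i}.$$

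### Previous results

For $d=s=2$, Jayanthan and Verma [JV, Theorem 6.3] proved that the following are equivalent:

- $A[I_1t_1,I_2t_2]$ is Cohen–Macaulay;
- $e_{10}=\lambda(A/I_1)$ and $e_{01}=\lambda(A/I_2)$;
- $H=P$ on $\mathbb N^2$;
- the joint reduction number is zero and both reduction numbers are at most one.

Their model was the criterion of Huckaba and Marley [HM], which treats $s=1$ in every dimension. They noted that no similar characterization was known for multi-Rees algebras in higher dimension.

Masuti, Sarkar and Verma [MSV], [SV2] extended the two-dimensional theory to admissible filtrations, and [MSV] also gives sufficient conditions for $H=P$. In arbitrary dimension there are Hyry's cohomological criteria [Hy1], [Hy2], and the necessary condition
$$R\text{ Cohen–Macaulay}\ \Longrightarrow\ H=P\text{ on }\mathbb N^s. \tag{1.1}$$
This is due to Hyry [Hy2, Theorem 6.1] for products of ideals, and to Sarkar and Verma [SV1, §3] for admissible filtrations. To my knowledge, no necessary and sufficient condition on the coefficients was known for $d\ge3$ and $s\ge2$.

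More generally, let $E\subsetneq S_1$ be a submodule of finite colength, with Buchsbaum–Rim coefficients $br_0,br_1$. Brennan, Ulrich and Vasconcelos [BUV] proved $br_1\ge0$. For $d=2$, the Rees algebra $A[E]$ is Cohen–Macaulay if and only if $E$ has reduction number at most one [KK], [SUV].

Balakrishnan and Jayanthan [BJ1] proved $br_0-br_1\le\lambda(S_1/E)$ for $d=2$, and for direct sums of copies of one ideal. They asked whether this holds for all $d\geq 2$, and whether equality characterizes reduction number at most one. In [BJ2] they proved the latter for $d=2$ when the fibre ring is Cohen–Macaulay.

### New results

Let $U$ be any minimal reduction of the module $I_1t_1\oplus\dots\oplus I_st_s\subseteq S_1$. It has $D$ generators [BUV]. Put
$$\ell_j=\lambda\big(S_j/(R_j+US_{j-1})\big),\qquad h_\alpha=\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom\alpha\beta H(\beta).$$
We use the following analogue of the Valabrega–Valla condition [VV]. It is vacuous for $d=2$.
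$$R_j\cap US_{j-1}=UR_{j-1}\qquad\text{for }2\le j\le d-1. \tag{VV}$$

**Theorem A.** *For every admissible filtration,*
$$\sum_{|\alpha|=d-1}e_\alpha\ \le\ \ell_1+\dots+\ell_{d-1}. \tag{1.2}$$
*Moreover, the following are equivalent.*

*(a) $R$ is Cohen–Macaulay.*

*(b) Equality holds in (1.2).*

*(c) $e_\alpha=h_\alpha$ for all $|\alpha|=d-1$, and (VV) holds.*

*(d) $H=P$ on $\mathbb N^s$, and (VV) holds.*

*(e) $R_n=UR_{n-1}$ for all $n\ge d$, and (VV) holds.*

For $d=s=2$, conditions (a), (c), (d) are the first three conditions of Jayanthan and Verma above. For $s=1$, the equivalence of (a) and (b) is the Huckaba–Marley criterion.

In dimension three the reduction can be eliminated for integrally closed ideals. Let $\epsilon_i$ denote the $i$-th unit vector.

**Theorem B.** *Let $d=3$, and assume that each $\mathcal F(\epsilon_i)$ is integrally closed. Then*
$$\sum_{|\alpha|=2}e_\alpha\ \le\ \sum_{i\le j}H(\epsilon_i+\epsilon_j)-(s+1)\sum_iH(\epsilon_i).$$
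*Equality holds if and only if $R$ is Cohen–Macaulay, and this holds if and only if $H=P$ on $\mathbb N^s$.*

Section 6 shows that the last equivalence fails without integral closedness, and fails for $d\ge4$. It also shows that, for arbitrary ideals and $d\ge3$, no criterion can depend on $H$ alone.

We deduce Theorem A from a statement about modules. A *parameter module* is a submodule $U\subseteq\mathfrak mS_1$ of finite colength generated by $D$ elements.

**Theorem C.** *Let $U$ be a parameter module, and let $A[U]\subseteq R\subseteq S$ be a graded subalgebra that is finite over $A[U]$. For large $n$ write*
$$\lambda(S_n/R_n)=br_0\binom{n+D-1}{D}-br_1\binom{n+D-2}{D-1}+O(n^{D-2}).$$
*Then*
$$\sum_{j=1}^{d-1}\lambda\Big(\frac{R_j+US_{j-1}}{US_{j-1}}\Big)\ \le\ br_1\ \le\ \sum_{j\ge1}\lambda\Big(\frac{R_j}{UR_{j-1}}\Big).$$
*The following are equivalent.*

*(i) The lower bound is attained.*

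*(ii) $R$ is Cohen–Macaulay.*

*(iii) $R_n=UR_{n-1}$ for all $n\ge d$, and (VV) holds.*

*The upper bound is attained if and only if $\operatorname{depth}R\ge\dim R-1$.*

The substance of Theorem C is the lower bound and its equality case. The upper bound is a standard argument, included to complete the analogy with [HM]. The next corollary answers both questions of [BJ1].

**Corollary D.** *Let $E\subsetneq S_1$ have finite colength. Then $br_0(E)-br_1(E)\le\lambda(S_1/E)$. Equality holds if and only if $E^2=UE$ for some, equivalently every, minimal reduction $U$ of $E$. In that case $A[E]$ is Cohen–Macaulay.*

The proof uses the graded modules introduced by Hayasaka and Hyry [HH1]. We realize them as successive quotients of symmetric powers of the cokernel of an $(s+1)\times D$ matrix. The equality case then follows from an unmixedness argument modelled on Vasconcelos's Sally module [V].

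## 2. Parameter modules

Fix a parameter module $U=(u_1,\dots,u_D)$, and put $e=\lambda(S_1/U)$. Let $B=A[T_1,\dots,T_D]$ act on $S$ through $T_k\mapsto u_k$, and put $\mathfrak p=\mathfrak mB$. Depths of graded $B$-modules are taken at $\mathfrak p+(T)$, with $\operatorname{depth}0=\infty$.

For a graded module with components of finite length, write $[M]=\sum_n\lambda(M_n)z^n$. If $C\neq0$ is an $A$-module of finite length, then $C[T]=C\otimes_AB$ has depth $D$, and $\mathfrak p$ is its only associated prime.

We use two known results.

**(F1)** [BUV, Theorem 3.4]. We have $\lambda(S_n/U^n)=e\binom{n+D-1}{D}$ for all $n\ge0$. Equivalently, $[S/A[U]]=ez/(1-z)^{D+1}$.

**(F2)** [E, Theorem A2.10]. Let $\psi:\Lambda^f\to\Lambda^g$ be a map over a Noetherian ring, with $f\ge g$. Suppose that its ideal of maximal minors has grade $c=f-g+1$. Then for $1\le j\le c$, the module $\operatorname{Sym}^j(\operatorname{coker}\psi)$ has a free resolution of length $c$, and so is perfect of grade $c$.

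Define
$$N^{(j)}=\sum_{i\le j}S_i\cdot A[U]\subseteq S,\qquad C_j=S_j/US_{j-1},$$
with $C_j$ placed in degree $j$. Thus $N^{(0)}=A[U]$, and $N^{(j)}$ agrees with $S$ in degrees at most $j$.

**Proposition 2.1.**

1. *For $0\le j\le d-1$, the $B$-module $N^{(j)}$ is Cohen–Macaulay of dimension $D+1$.*
2. *For $1\le j\le d-1$, the natural map $C_j[T]\to N^{(j)}/N^{(j-1)}$ is an isomorphism, and $\lambda(C_j)=e$.*
3. *$\operatorname{Ass}_B(S/N^{(d-1)})\subseteq\{\mathfrak p\}$.*

*Proof.* Introduce a variable $t_0$ and consider the map
$$\psi:B^D\longrightarrow Bt_0\oplus Bt_1\oplus\dots\oplus Bt_s$$
sending the $k$-th basis vector to $u_k-T_kt_0$. For $j\geq1$ put $M^{(j)}=\operatorname{Sym}^j_B(\operatorname{coker}\psi)$. Setting $t_0=1$ identifies forms of degree $j$ in $t_0,\dots,t_s$ with polynomials of degree at most $j$ in $t_1,\dots,t_s$. Hence
$$M^{(j)}=\frac{B\otimes_AS_{\le j}}{\sum_k(u_k-T_k)(B\otimes_AS_{\le j-1})}. \tag{2.1}$$
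The rule $g(T)\otimes f\mapsto g(u)f$ gives a surjection $\pi_j:M^{(j)}\to N^{(j)}$.

Let $\mathfrak q\ne\mathfrak m$ be a prime of $A$. Then $U_{\mathfrak q}=(S_1)_{\mathfrak q}$. After making the same invertible linear change over $A_{\mathfrak q}$ in the $u_k$ and the $T_k$, we have
$$(u_1,\dots,u_D)=(t_1,\dots,t_s,0,\dots,0), \tag{2.2}$$
with $d-1$ zeros. Therefore $(\operatorname{coker}\psi)_{\mathfrak q}\cong B_{\mathfrak q}/(T_{s+1},\dots,T_D)$, generated by $t_0$. It follows that $(\pi_j)_{\mathfrak q}$ is the isomorphism $A_{\mathfrak q}[T_1,\dots,T_s]\to S_{\mathfrak q}$. It also follows that the ideal of maximal minors of $\psi$ has height $d-1$ after this localization.

Every prime of $B$ containing $\mathfrak p$ has height at least $d$, and $B$ is Cohen–Macaulay. So the ideal of maximal minors of $\psi$ has grade
$$d-1=D-(s+1)+1 .$$
By (F2), $M^{(j)}$ is perfect of grade $d-1$ for $1\le j\le d-1$. Its associated primes have height $d-1$, so none contains $\mathfrak p$. But $\ker\pi_j$ is supported in $V(\mathfrak p)$. Hence $\pi_j$ is an isomorphism, and $N^{(j)}$ is Cohen–Macaulay of dimension $(d+D)-(d-1)=D+1$.

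Under $\pi_j$, the submodule $N^{(j-1)}$ corresponds to the image of $B\otimes S_{\le j-1}$ in (2.1). Factoring out this image leaves $B\otimes(S_j/US_{j-1})$. This is the isomorphism in (2). The depth lemma, applied to
$$0\to N^{(0)}\to N^{(1)}\to C_1[T]\to0,$$
now gives (1) for $j=0$.

Put $N=N^{(d-1)}$. By (F1),
$$(1-z)^D[S/N]=\frac{ez}{1-z}-\sum_{j=1}^{d-1}\lambda(C_j)z^j.$$
The left side is divisible by $z^d$, so $\lambda(C_j)=e$. This completes (2).

For (3), note that $S/N$ is supported in $V(\mathfrak p)$. Let $\mathfrak Q\supsetneq\mathfrak p$ be a prime of $B$, with residue field $\kappa(\mathfrak Q)$. Perfection gives
$$\operatorname{depth}N_{\mathfrak Q}\ge\operatorname{ht}\mathfrak Q-(d-1)\ge2,$$
so $\operatorname{Ext}^1(\kappa(\mathfrak Q),N_{\mathfrak Q})=0$. Also $\operatorname{Hom}(\kappa(\mathfrak Q),S_{\mathfrak Q})=0$, since $\mathfrak m$ contains an $S$-regular element. Hence $\operatorname{Hom}(\kappa(\mathfrak Q),(S/N)_{\mathfrak Q})=0$, and $\mathfrak Q$ is not associated to $S/N$. ∎

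**Remark 2.2.** Part (2) and (F1) give $[S/N^{(j)}]=ez^{j+1}/(1-z)^{D+1}$. That is,
$$\lambda\big(S_{\nu+j+1}/U^{\nu+1}S_j\big)=e\binom{\nu+D}{D}\qquad(\nu\ge0,\ 0\le j\le d-1).$$
This settles the question in the final remarks of [HH2], where the equality is recorded for $j=0$, for $\nu=0$, and for $d=2$.

## 3. Proofs of Theorem C and Corollary D

Let $R$ be as in Theorem C. It has dimension $D+1$, so it is Cohen–Macaulay exactly when its depth over $B$ is $D+1$. Keep $N=N^{(d-1)}$. For $1\le j\le d-1$, define $\ell_j$ as in the introduction and put
$$V_j=(R_j+US_{j-1})/US_{j-1}\subseteq C_j,\qquad v_j=\lambda(V_j)=e-\ell_j .$$

**Step 1: the lower bound.** By Proposition 2.1(2), the module
$$Y^{(j)}=(R\cap N^{(j)})/(R\cap N^{(j-1)})$$
is a $B$-submodule of $C_j[T]$. It contains $V_j[T]$, because $R_j\subseteq N^{(j)}$. Put
$$Z=\frac{R}{R\cap N}\ \oplus\ \bigoplus_{j=1}^{d-1}\frac{Y^{(j)}}{V_j[T]} .$$
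The chain $A[U]=R\cap N^{(0)}\subseteq\dots\subseteq R\cap N^{(d-1)}\subseteq R$ gives
$$[R/A[U]]=\frac{\sum_{j=1}^{d-1}v_jz^j}{(1-z)^D}+[Z]. \tag{3.1}$$
Subtracting this from (F1), we obtain
$$[S/R]=\frac{ez^d}{(1-z)^{D+1}}+\frac{\sum_{j=1}^{d-1}\ell_jz^j}{(1-z)^D}-[Z]. \tag{3.2}$$

The $B$-module $Z$ is finitely generated, and its summands embed in $S/N$ and in the modules $(C_j/V_j)[T]$. By Proposition 2.1(3), $\operatorname{Ass}Z\subseteq\{\mathfrak p\}$. Thus $Z$ is either zero or of dimension $D$. Consequently
$$\lambda(Z_n)=\delta\,\frac{n^{D-1}}{(D-1)!}+O(n^{D-2}),$$
where $\delta\ge0$, and $\delta=0$ if and only if $Z=0$. By (F1) and (3.1),
$$br_0=e,\qquad br_1=v_1+\dots+v_{d-1}+\delta .$$
This proves the lower bound and shows that (i) is equivalent to $Z=0$.

**Step 2: (i) implies (ii).** If $Z=0$, then $R\subseteq N$ and $Y^{(j)}=V_j[T]$ for all $j$. The submodules $(N^{(j)}+R)/R$ filter $N/R$ with quotients $(C_j/V_j)[T]$. Hence $\operatorname{depth}N/R\ge D$. Since $\operatorname{depth}N=D+1$, the depth lemma gives $\operatorname{depth}R\ge D+1$.

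**Step 3: (ii) implies (iii).** Consider the graded Koszul complex $K(u;R)$, whose $i$-th term is $\bigwedge^iA^D\otimes R(-i)$. For $\mathfrak q\ne\mathfrak m$ we have $R_{\mathfrak q}=S_{\mathfrak q}$. By (2.2), $H_i(u;R)_{\mathfrak q}\cong\bigwedge^iA_{\mathfrak q}^{d-1}$, concentrated in degree $i$. Hence $H_i(u;R)_n$ has finite length for all $i$ and all $n\ge d$.

Fix $n\ge d$. Suppose that $H_p(u;R)_n\ne0$ for some $p\ge0$, and take $p$ maximal. Let $x=x_1,\dots,x_d$ be a system of parameters of $A$. The long exact sequences of Koszul homology give
$$H_{p+d}(x,u;R)_n\cong\big(0:_{H_p(u;R)_n}(x)\big)\ne0 .$$
However, $(x,T)$ has $d+D$ generators and has grade $D+1$ on $R$. Therefore $H_i(x,u;R)=0$ for $i\ge d$, a contradiction. In particular $H_0(u;R)_n=0$. That is, $R_n=UR_{n-1}$ for $n\ge d$.

It follows that $R\subseteq N$. The module $N/R$ is killed by a power of $\mathfrak m$, and has depth at least $D$ by the depth lemma. Hence $H_1(T;N/R)=0$, so $R/(T)R\to N/(T)N$ is injective. In degree $j\le d-1$ this is the map $R_j/UR_{j-1}\to S_j/US_{j-1}$. Its injectivity is (VV).

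**Step 4: (iii) implies (i).** First assume only (VV). Put $R^{(j)}=\sum_{i\le j}R_i\cdot A[U]$. For $1\le j\le d-1$, consider
$$(R_j/UR_{j-1})[T]\twoheadrightarrow R^{(j)}/R^{(j-1)}\longrightarrow N^{(j)}/N^{(j-1)}=C_j[T].$$
The composite is injective, trivially for $j=1$ and by (VV) for $j\geq 2$. Its image is $V_j[T]$. So $R^{(j)}/R^{(j-1)}\cong V_j[T]$, and comparison with (3.1) shows that
$$\text{(VV)}\ \Longrightarrow\ [Z]=[R/R^{(d-1)}]\equiv0\pmod{z^d}. \tag{3.3}$$
Under (iii) we also have $R=R^{(d-1)}$, so $Z=0$.

**Step 5: the upper bound.** Put $Q=R/A[U]$. The Euler characteristic of $K(T;Q)$ is the value of $(1-z)^D[Q]$ at $z=1$, namely $br_1$. By Serre's theorem on partial Euler characteristics [BH, §4.7], it is at most
$$\lambda(Q/(T)Q)=\sum_{j\ge1}\lambda(R_j/UR_{j-1}),$$
with equality exactly when $H_i(T;Q)=0$ for all $i>0$. This means $\operatorname{depth}Q\ge D$. Since $A[U]$ has depth $D+1$, this is equivalent to $\operatorname{depth}R\ge D$. Theorem C is proved. ∎

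*Proof of Corollary D.* Let $U$ be any minimal reduction of $E$. The two modules have the same image in $S_1/\mathfrak mS_1$. So we can split off a common free summand:
$$S_1=G\oplus F',\qquad E=G\oplus E',\qquad U=G\oplus U',\qquad E'\subseteq\mathfrak mF'.$$
The summand $G$ only adjoins polynomial variables to the Rees algebras. It changes neither $br_0$, $br_1$, the colength, nor the reduction number. We may therefore assume $E\subseteq\mathfrak mS_1$ and apply Theorem C to $R=A[E]$.

We obtain $br_1\ge v_1=br_0-\lambda(S_1/E)$. If equality holds, then (i) holds and $v_j=0$ for $2\le j\le d-1$. Hence $R$ is Cohen–Macaulay, and (iii) gives $R_j=UR_{j-1}$ for all $j\ge2$. Conversely, if $E^2=UE$, then both bounds in Theorem C equal $v_1$. ∎

## 4. Proof of Theorem A

Theorem C applies to the Rees algebra of an admissible filtration. We first express $br_1$ through the $e_\alpha$. The formula below appears in [BJ1] under the assumption that $H=P$ on $\mathbb N^s$. We need it without that assumption.

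**Lemma 4.1.** *We have $br_0=\sum_{|\alpha|=d}e_\alpha$ and $br_1=(d-1)\,br_0-\sum_{|\alpha|=d-1}e_\alpha$.*

*Proof.* Put $K=I_1\cdots I_s$, and choose a system of parameters $x_1,\dots,x_d$ in $K$. Let $|\mathbf n|=n\ge1$. Then $\mathcal F(\mathbf n)$ contains $x_1^n,\dots,x_{d-1}^n$. Let $\mathfrak a$ be its image in the one-dimensional Cohen–Macaulay ring $A'=A/(x_1^n,\dots,x_{d-1}^n)$. The minimal number of generators of $\mathfrak a$ is at most
$$\lambda(\mathfrak a/x_d\mathfrak a)=\lambda(A'/x_dA')=n^{d-1}\lambda(A/(x)).$$
So $\mathcal F(\mathbf n)$ has $O(n^{d-1})$ generators.

Choose $\mathbf c=(c,\dots,c)$ such that $H=P$ on $\mathbf c+\mathbb N^s$. Since
$$K^c\mathcal F(\mathbf n)\subseteq\mathcal F(\mathbf n+\mathbf c)\subseteq\mathcal F(\mathbf n),$$
we get $H(\mathbf n+\mathbf c)-H(\mathbf n)=O(n^{d-1})$. The same estimate holds for $P$. Hence $H(\mathbf n)-P(\mathbf n)=O(n^{d-1})$, uniformly in $\mathbf n$.

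This difference vanishes unless some $n_i<c$, and there are $O(n^{s-2})$ such vectors with $|\mathbf n|=n$. Also $\sum_{|\mathbf n|=n}\binom{\mathbf n}{\alpha}=\binom{n+s-1}{|\alpha|+s-1}$. Summing over $|\mathbf n|=n$ therefore gives
$$\lambda(S_n/R_n)=\Big(\sum_{|\alpha|=d}e_\alpha\Big)\binom{n+s-1}{D}+\Big(\sum_{|\alpha|=d-1}e_\alpha\Big)\binom{n+s-1}{D-1}+O(n^{D-2}).$$
The lemma follows from
$$\binom{n+s-1}{D}=\binom{n+D-1}{D}-(d-1)\binom{n+D-2}{D-1}+O(n^{D-2}).\qquad ∎$$

**Lemma 4.2.** *If (VV) holds, then $\ell_1+\dots+\ell_{d-1}=\sum_{|\alpha|=d-1}h_\alpha$.*

*Proof.* We compute the coefficient of $z^{d-1}$ in $(1-z)^{D-1}[S/R]$ in two ways. By (3.2) and (3.3), it is $\ell_1+\dots+\ell_{d-1}$.

On the other hand, Newton's formula $H(\mathbf n)=\sum_{\alpha\in\mathbb N^s}h_\alpha\binom{\mathbf n}{\alpha}$ gives
$$(1-z)^{D-1}[S/R]=\sum_\alpha h_\alpha z^{|\alpha|}(1-z)^{d-2-|\alpha|}.$$
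Terms with $|\alpha|\le d-2$ are polynomials of degree at most $d-2$. Terms with $|\alpha|\ge d$ are divisible by $z^d$. So the coefficient is $\sum_{|\alpha|=d-1}h_\alpha$. ∎

*Proof of Theorem A.* We have $br_0=e$ and $v_j=e-\ell_j$. By Lemma 4.1, the lower bound of Theorem C is exactly (1.2). Theorem C therefore gives (1.2) and the equivalence of (a), (b) and (e).

Condition (a) implies (d), by (e) and (1.1). Condition (d) implies (c), by uniqueness of the Newton expansion. Finally, (c) implies (b) by Lemma 4.2. ∎

## 5. Integrally closed ideals

The Huneke–Itoh theorem [Hu], [I] states that $Q\cap\overline{Q^2}=Q\overline Q$ when $Q$ is generated by a regular sequence. The relations on a regular sequence have their coefficients in $Q$. So the theorem has the following consequence.

**(F3)** If $(z_1,\dots,z_d)$ is a reduction of an $\mathfrak m$-primary ideal $\mathfrak a$, and $\sum_k z_kc_k\in\overline{\mathfrak a^2}$, then every $c_k$ lies in $\overline{\mathfrak a}$.

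**Proposition 5.1.** *Let $d\ge2$, and suppose that each $\mathcal F(\epsilon_i)$ is integrally closed. Then $\bigoplus_i I_it_i$ has a minimal reduction $U$ with $R_2\cap US_1=UR_1$.*

*Proof.* Admissibility gives $\mathcal F(\mathbf n)\subseteq\overline{\mathbf I^{\mathbf n}}$, so $\mathcal F(\epsilon_i)=\overline{I_i}$.

*Choice of $U$.* We use a banded matrix of generators, as in [KR] and [BJ1]. Put $W_i=\{i,i+1,\dots,i+d-1\}$. Choose $x_{ik}\in I_i$ for $k\in W_i$, set $x_{ik}=0$ for $k\notin W_i$, and let
$$u_k=\sum_ix_{ik}t_i\qquad(1\le k\le D).$$

Each $I_j$ has finitely many Rees valuations $v$. An element $a$ lies in $\overline{I_j}$ if and only if $v(a)\ge v(I_j)$ for all of them [HS, Chapter 10]. We require the following.

1. $U=(u_1,\dots,u_D)$ is a reduction of $\bigoplus_i I_it_i$.
2. $(x_{ik}:k\in W_i)$ is a reduction of $I_i$. For $i<j$, the $d$ products $x_{i,i+r}\,x_{j,j+r}$ with $0\le r<d$ generate a reduction of $I_iI_j$.
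3. $v(x_{ik})=v(I_i)$ for all $i$, all $k\in W_i$, and every Rees valuation $v$ of any $I_j$.

We claim that each condition holds when the residues of the $x_{ik}$ lie in a suitable nonempty open subset of the affine space $\mathbb A=\prod_i(I_i/\mathfrak mI_i)^d$. For condition 3, one avoids finitely many proper linear subspaces. For condition 2, being a homogeneous system of parameters of a fibre ring is an open condition. It is nonempty by Rees's existence theorem for complete reductions [R].

For condition 1, let $X=\operatorname{Proj}(A[I_1t_1,\dots,I_st_s]\otimes_A\kappa)$. For nonempty $\sigma\subseteq\{1,\dots,s\}$, let $X_\sigma$ be the locally closed set of points at which $I_it_i$ vanishes precisely for $i\notin\sigma$. The module $\bigoplus_{i\in\sigma}I_it_i$ has analytic spread $d+|\sigma|-1$, so $\dim X_\sigma\le d+|\sigma|-2$.

At a point of $X_\sigma$, the equations $u_k=0$ for $k\in\bigcup_{i\in\sigma}W_i$ are nonzero linear conditions on disjoint sets of coordinates of $\mathbb A$. There are at least $d+|\sigma|-1$ of them. Thus the common zero locus of the $u_k$ in $X\times\mathbb A$ has dimension less than $\dim\mathbb A$. For a general choice, the $u_k$ therefore have no common zero on $X$, which is condition 1.

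This proves the claim. Since $\kappa$ is infinite, all three conditions can be met at once.

*The intersection.* Suppose that $\sum_ku_kf_k\in R_2$, where $f_k=\sum_ia_{ik}t_i$. Comparing coefficients gives
$$\sum_kx_{ik}a_{ik}\in\overline{I_i^2},\qquad \sum_k(x_{ik}a_{jk}+x_{jk}a_{ik})\in\overline{I_iI_j}\quad(i<j). \tag{5.1}$$
We prove by induction on $m$ that $a_{ik}\in\overline{I_i}$ whenever $k\in W_j$ and $|i-j|\le m$. For $m=0$, this is (F3) applied to the first relation.

Let $j=i+m$ with $m\ge1$, and write $i'=i+d-1$ and $j'=j+d-1$. By induction, $a_{ik}\in\overline{I_i}$ for $k\in W_{j-1}$, and $a_{jk}\in\overline{I_j}$ for $k\in W_{i+1}$. It remains to treat $a_{ij'}$ and $a_{ji}$. The second relation in (5.1) reduces to
$$x_{ii}\,a_{ji}+x_{jj'}\,a_{ij'}\in\overline{I_iI_j}.$$
Multiplying by $x_{ii'}x_{jj}$ gives
$$(x_{ii}x_{jj})(x_{ii'}a_{ji})+(x_{ii'}x_{jj'})(x_{jj}a_{ij'})\in\overline{(I_iI_j)^2}.$$
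The elements $x_{ii}x_{jj}$ and $x_{ii'}x_{jj'}$ are the first and last of the $d\ge2$ generators in condition 2. By (F3), both $x_{ii'}a_{ji}$ and $x_{jj}a_{ij'}$ lie in $\overline{I_iI_j}$.

By condition 3, $v(a_{ji})\ge v(I_j)$ for every Rees valuation $v$ of $I_j$. Hence $a_{ji}\in\overline{I_j}$. In the same way $a_{ij'}\in\overline{I_i}$. This completes the induction.

The sets $W_j$ cover $\{1,\dots,D\}$, so every $f_k$ lies in $R_1$. ∎

*Proof of Theorem B.* For $d=3$, the reduction in Proposition 5.1 satisfies (VV). We have
$$h_{\epsilon_i+\epsilon_j}=H(\epsilon_i+\epsilon_j)-H(\epsilon_i)-H(\epsilon_j)\qquad(i\le j).$$
By Lemma 4.2, $\ell_1+\ell_2$ is therefore the right side of the asserted inequality. Now apply Theorem A. ∎

## 6. Sharpness

In this section $\mathcal F(\mathbf n)=\mathbf I^{\mathbf n}$, and $\kappa$ is any infinite field.

**Proposition 6.1.** *Let $s\ge1$.*

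1. *For every $d\ge3$, some $d$-dimensional Cohen–Macaulay local ring has two $s$-tuples of $\mathfrak m$-primary ideals with the same function $H$, equal to $P$ on $\mathbb N^s$, such that exactly one of the two multi-Rees algebras is Cohen–Macaulay.*
2. *For every $d\ge4$, there is an $s$-tuple of integrally closed ideals with $H=P$ on $\mathbb N^s$ whose multi-Rees algebra is not Cohen–Macaulay.*

*Proof.* Let $\mathfrak b$ be a proper ideal of finite colength in a one-dimensional Cohen–Macaulay local ring $A_1$. Put $G=\operatorname{gr}_{\mathfrak b}(A_1)$ and write $[G]=g(z)/(1-z)$. Let
$$A=A_1[[y_2,\dots,y_d]],\qquad I=(\mathfrak b,y_2,\dots,y_d),$$
and consider the tuple $(I,\dots,I)$.

We have $\operatorname{gr}_I(A)=G[Y_2,\dots,Y_d]$, so
$$\sum_n\lambda(A/I^n)z^n=\frac{zg(z)}{(1-z)^{d+1}}.$$
Since $H(\mathbf n)=\lambda(A/I^{|\mathbf n|})$, we get $H=P$ on $\mathbb N^s$ whenever $\deg g\le d-1$.

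Inverting the elements $y_2t_i$ turns $R$ into a Laurent polynomial ring over $A[I/y_2]$. The quotient of $A[I/y_2]$ by the nonzerodivisor $y_2$ is a polynomial ring over $G$. So if $G$ is not Cohen–Macaulay, neither is $R$.

For (2), take $A_1=\kappa[[\tau^4,\tau^5,\tau^{11}]]$, with $\mathfrak b$ its maximal ideal. The Hilbert function of $G$ is $1,3,3,4,4,\dots$, so $g=1+2z+z^3$. Since $\tau^{11}\notin\mathfrak b^2$ and $\tau^{11}\mathfrak b\subseteq\mathfrak b^3$, the ring $G$ has depth zero. Here $I=\mathfrak m$ is integrally closed.

For (1), put $A_0=\kappa[[\tau^4,\tau^5,\tau^6,\tau^7]]$ and $\mathfrak a=(\tau^4,\tau^5,\tau^6)$. Then $\mathfrak a^n=\tau^{4n}\kappa[[\tau]]$ for $n\ge2$, and $\operatorname{gr}_{\mathfrak a}(A_0)$ has Hilbert function $2,3,4,4,\dots$. It has depth zero, because $\tau^7\notin\mathfrak a$ and $\tau^7\mathfrak a\subseteq\mathfrak a^2$. Take
$$A_1=A_0[a,b]/(a^3,ab,b^2),\qquad\mathfrak b=\mathfrak aA_1 .$$
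Then $g=4(2+z+z^2)$. So $(I,\dots,I)$ has $H=P$, and its multi-Rees algebra is not Cohen–Macaulay.

In the same ring $A$, let $J=(\tau^4,a,y_2,\dots,y_d)$. Let $\mathfrak n$ be the maximal ideal of $C=\kappa[[\tau^4,y_2,\dots,y_d]]$. The ring $A$ is free over $C$ on the sixteen products
$$\beta\in\{1,\tau^5,\tau^6,\tau^7\}\cdot\{1,b,a,a^2\}.$$
Let $w(\beta)$ be the exponent of $a$ in $\beta$. Then
$$J^n=\bigoplus_\beta\mathfrak n^{\,n-w(\beta)}\beta,$$
where nonpositive powers of $\mathfrak n$ mean $C$. Hence $[\operatorname{gr}_J(A)]=4(2+z+z^2)/(1-z)^d$, and $(J,\dots,J)$ has the same function $H$ as $(I,\dots,I)$.

Choose a minimal reduction $U_0$ of $\bigoplus_i\mathfrak nt_i$ over $C$ whose generators have linear forms as coefficients. Since $a$ is nilpotent, $U=AU_0$ is a minimal reduction of $\bigoplus_i Jt_i$. Comparing homogeneous components in the variables of $C$ gives
$$\mathfrak n^mC[\mathbf t]_j\cap U_0\,C[\mathbf t]_{j-1}=U_0\,\mathfrak n^{m-1}C[\mathbf t]_{j-1}\qquad(m\in\mathbb Z,\ j\ge1).$$
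Applying this to each $\beta$-component proves (VV). By Theorem A(d), the multi-Rees algebra of $(J,\dots,J)$ is Cohen–Macaulay. ∎

**Remark 6.2.** Example 6.4 in the arXiv version of [JV] concerns the integrally closed ideals $I=(x^2,xy,y^2,z)$ and $J=(x,y^3,z)$ of $\kappa[[x,y,z]]$. It reports a machine computation that $A[It_1,Jt_2]$ is not Cohen–Macaulay. This might appear to conflict with Theorem B, but the algebra is in fact Cohen–Macaulay.

Indeed, $x^iy^j\in(x,y)^{2a}(x,y^3)^b$ if and only if $i+j\ge2a+b$ and $3i+j\ge2a+3b$. Put $m=p+q-l$. Taking $a+b=m$ and eliminating $a$, we see that $x^iy^jz^l\in I^pJ^q$ if and only if $m\le0$ or
$$\max(0,\ m-q,\ 3m-3i-j)\le\min(p,\ m,\ i+j-m).$$
This condition is invariant under positive scaling of $(i,j,l,p,q)$. The corresponding affine semigroup is therefore normal, and Hochster's theorem [BH, Theorem 6.3.5] applies.

## References

[BJ1] R. Balakrishnan, A. V. Jayanthan, *A Northcott type inequality for Buchsbaum–Rim coefficients*, arXiv:1505.01251.

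[BJ2] R. Balakrishnan, A. V. Jayanthan, *On the Vasconcelos inequality for the fiber multiplicity of modules*, arXiv:1804.01255.

[BUV] J. Brennan, B. Ulrich, W. V. Vasconcelos, *The Buchsbaum–Rim polynomial of a module*, J. Algebra 241 (2001), 379–392.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[HH1] F. Hayasaka, E. Hyry, *A family of graded modules associated to a module*, Comm. Algebra 36 (2008), 4201–4217.

[HH2] F. Hayasaka, E. Hyry, *A note on the Buchsbaum–Rim function of a parameter module*, arXiv:1003.0526.

[HM] S. Huckaba, T. Marley, *Hilbert coefficients and the depths of associated graded rings*, J. London Math. Soc. 56 (1997), 64–76.

[Hu] C. Huneke, *Hilbert functions and symbolic powers*, Michigan Math. J. 34 (1987), 293–318.

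[HS] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[Hy1] E. Hyry, *The diagonal subring and the Cohen–Macaulay property of a multigraded ring*, Trans. Amer. Math. Soc. 351 (1999), 2213–2232.

[Hy2] E. Hyry, *Cohen–Macaulay multi-Rees algebras*, Compositio Math. 130 (2002), 319–343.

[I] S. Itoh, *Integral closures of ideals generated by regular sequences*, J. Algebra 117 (1988), 390–401.

[JV] A. V. Jayanthan, J. K. Verma, *Grothendieck–Serre formula and bigraded Cohen–Macaulay Rees algebras*, J. Algebra 254 (2002), 1–20; arXiv:math/0206192.

[KK] D. Katz, V. Kodiyalam, *Symmetric powers of complete modules over a two-dimensional regular local ring*, Trans. Amer. Math. Soc. 349 (1997), 747–762.

[KR] D. Kirby, D. Rees, *Multiplicities in graded rings II: integral equivalence and the Buchsbaum–Rim multiplicity*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 425–445.

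[MSV] S. K. Masuti, P. Sarkar, J. K. Verma, *Hilbert polynomials of multigraded filtrations of ideals*, J. Algebra 444 (2015), 527–566.

[R] D. Rees, *Generalizations of reductions and mixed multiplicities*, J. London Math. Soc. 29 (1984), 397–414.

[SV1] P. Sarkar, J. K. Verma, *Local cohomology of multi-Rees algebras, joint reduction numbers and product of complete ideals*, Nagoya Math. J.; arXiv:1601.05615.

[SV2] P. Sarkar, J. K. Verma, *Postulation and reduction vectors of multigraded filtrations of ideals*, J. Commut. Algebra 9 (2017), 563–597.

[SUV] A. Simis, B. Ulrich, W. V. Vasconcelos, *Rees algebras of modules*, Proc. London Math. Soc. 87 (2003), 610–646.

[VV] P. Valabrega, G. Valla, *Form rings and regular sequences*, Nagoya Math. J. 72 (1978), 93–101.

[V] W. V. Vasconcelos, *Hilbert functions, analytic spread, and Koszul homology*, Contemp. Math. 159 (1994), 401–422.
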